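\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Def}{Def}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Almost homogeneous sets of optimal size in non-universal $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{R\"odl's theorem, Quasirandom hypergraph, Uniform Tur\'an density, Reduced hypergraph}

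\begin{abstract}
A vertex set in a $k$-graph is \emph{almost homogeneous} if its edge density is close to $0$ or to $1$. R\"odl [\textit{Discrete Math., 1986}] proved that graphs with a forbidden induced subgraph have almost homogeneous sets of linear size. Amir, Shapira and Tyomkyn [\textit{J. Combin. Theory Ser. B, 2021}] showed that the correct order for $3$-graphs is $\log n$, and conjectured that for $k$-graphs it is $(\log n)^{1/(k-2)}$.

In this paper, we prove this conjecture for all $k$. More generally, for $2\le j<k$, we show that every $n$-vertex $k$-graph has an induced subhypergraph on $\Omega((\log n)^{1/(j-1)})$ vertices which is quasirandom with respect to $j$-tuples, and that this order is best possible. We also determine the Tur\'an density of $k$-graphs in which every set of at least $s$ vertices is required to be dense, in terms of the uniform Tur\'an densities $\pi_j$ of Reiher, R\"odl and Schacht. As $s$ decreases, it takes the values $\pi_1,\pi_2,\dots,\pi_{k-2},0$ in turn, and the transitions occur at $s=\Theta((\log n)^{1/j})$ for $1\le j\le k-2$.
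\end{abstract}

\maketitle

\section{Introduction}

We write $[\ell]=\{1,\dots,\ell\}$. For a finite set $V$, the family of its $k$-subsets is $\binom Vk$, and the set of its $k$-tuples, with repetitions allowed, is $V^k$. If $x\in V^L$ and $I=\{i_1<\dots<i_j\}\subseteq[L]$, then $x_I=(x_{i_1},\dots,x_{i_j})$. For a \emph{$k$-graph} $H=(V,E)$, where $E\subseteq\binom Vk$, the function $\one_H:V^k\to\{0,1\}$ equals $1$ exactly on the orderings of the edges. The \emph{density} of $U\subseteq V$ is $d_H(U)=|E\cap\binom Uk|/\binom{|U|}k$. A $k$-graph is \emph{$j$-linear} if any two of its edges share at most $j$ vertices. Logarithms are to base $2$.

\subsection{Almost homogeneous sets in hypergraphs}
A set $U$ is \emph{$\eps$-homogeneous} in $H$ if $d_H(U)\le\eps$ or $d_H(U)\ge1-\eps$. In a random graph such sets have only logarithmic size. A basic result in the study of the Erd\H os--Hajnal conjecture says that they are much larger in \emph{non-universal} graphs, that is, in graphs which omit a fixed induced subgraph.

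\begin{theorem}[R\"odl~\cite{Rodl}]\label{thm-Rodl}
For every graph $F$ and $\eps>0$ there is $c>0$ such that every $n$-vertex graph with no induced copy of $F$ has an $\eps$-homogeneous set of size at least $cn$.
\end{theorem}

Nikiforov~\cite{Nik06} showed that it suffices to assume that there are few induced copies of $F$. R\"odl~\cite{Rodl} observed that Theorem~\ref{thm-Rodl} fails for $3$-graphs, where one cannot ask for more than $O(\log n)$ vertices. Amir, Shapira and Tyomkyn~\cite{AST} proved the matching lower bound for $3$-graphs. They also extended R\"odl's example to all uniformities, and conjectured that the resulting bound is tight.

\begin{conjecture}[\cite{AST}]\label{conj}
For every $k\ge3$, every $k$-graph $F$ and every $\eps>0$, each $n$-vertex $k$-graph with no induced copy of $F$ has an $\eps$-homogeneous set of size $\Omega((\log n)^{1/(k-2)})$.
\end{conjecture}

Without a forbidden subhypergraph, the correct order is $(\log n)^{1/(k-1)}$. This was proved for $k=3$ by Conlon, Fox and Sudakov~\cite{CFS}. Recently, Mubayi~\cite{Mubayi} obtained it for all $k$ from the following extension of a theorem of Nikiforov~\cite{Nik08}.

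\begin{theorem}[Mubayi~\cite{Mubayi}]\label{thm-Mubayi}
For every $k$-graph $F$ on $f$ vertices and $a>0$ there is $b>0$ such that, for large $n$, every $n$-vertex $k$-graph with at least $an^f$ copies of $F$ contains a blow-up of $F$ with parts of size at least $b(\log n)^{1/(k-1)}$.
\end{theorem}

To our knowledge, for $k\ge4$ no exponent larger than $1/(k-1)$ has been published in the setting of Conjecture~\ref{conj}.

\subsection{Uniformly dense and quasirandom hypergraphs}
Theorem~\ref{thm-Rodl} fails for hypergraphs because a $k$-graph can be dense on all linear-sized vertex sets and still avoid a fixed subhypergraph. The resulting Tur\'an problem goes back to Erd\H os and S\'os~\cite{ES}. Reiher, R\"odl and Schacht~\cite{RRS} placed it in a hierarchy, in which the edge distribution is tested against sets of $j$-tuples.

For $1\le j\le L$, a \emph{$j$-cylinder} in $V^L$ is a set of the form
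\[
K=\Big\{x\in V^L: x_I\in S_I\text{ for all }I\in\tbinom{[L]}j\Big\},\qquad\text{where } S_I\subseteq V^j .
\]

\begin{definition}[denseness and quasirandomness]\label{def-dense}
Let $1\le j<k$, $p\in[0,1]$ and $\mu>0$. Let $H$ be a $k$-graph on $V$ and let $x\in V^k$ be uniformly random. We call $H$ \emph{$(p,\mu,j)$-dense} if
\[
\E\big[(\one_H(x)-p)\one_K(x)\big]\ge-\mu
\]
for every $j$-cylinder $K\subseteq V^k$. We call $H$ \emph{$(p,\mu,j)$-quasirandom} if all these expectations lie in $[-\mu,\mu]$.
\end{definition}

Taking $K=V^k$, we see that a $(p,\mu,j)$-quasirandom $k$-graph satisfies
\begin{equation}\label{eq-density}
|d_H(V)-p|\le\mu+k^2/|V|.
\end{equation}
We say that $H$ is \emph{$F$-free} if it contains no copy of $F$, induced or not. The \emph{uniform Tur\'an density} $\pi_j(F)$ is the supremum of those $p$ for which there are arbitrarily large $F$-free $(p,\mu,j)$-dense $k$-graphs for every $\mu>0$. One has $\pi_1(F)\ge\dots\ge\pi_{k-2}(F)\ge\pi_{k-1}(F)=0$.

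\begin{remark}\label{rem-equiv}
By~\cite[Proposition 2.5]{RRS}, the value of $\pi_j(F)$ is unchanged if one tests only against the families of $k$-cliques of $j$-graphs. In particular, in the definition of $\pi_1(F)$ one may replace denseness by the condition that every $U\subseteq V$ spans at least $p\binom{|U|}k-\mu|V|^k$ edges.
\end{remark}

These densities are hard to compute. The value $\pi_1(K_4^{(3)})=1/2$ was found only recently by Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and by Buci\'c~\cite{Bucic}. For general $k$, Lin, Wang and Zhou~\cite{LWZ} constructed $k$-graphs with $\pi_{k-2}(F)=k^{-k}$, which is the least positive value.

\subsection{Our results}
In this paper, we prove Conjecture~\ref{conj} by solving a more general problem: how large a quasirandom induced subhypergraph must an arbitrary $k$-graph contain? We begin with the limits imposed by random colorings. The bound in the first part below is already known from~\cite{Rodl,AST}.

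\begin{theorem}\label{thm-constr}
Let $k\ge3$.
\begin{enumerate}
\item For every $\eps\in(0,1/2)$ there is $C$ such that, for large $n$, some $n$-vertex $k$-graph has an even number of edges in every $(k+1)$-set and has no $\eps$-homogeneous set of size at least $C(\log n)^{1/(k-2)}$.
\item For every $2\le j<k$ there are $\mu,C>0$ such that, for large $n$, some $n$-vertex $k$-graph has no $(p,\mu,j)$-quasirandom induced subhypergraph on at least $C(\log n)^{1/(j-1)}$ vertices, for any $p$.
\end{enumerate}
\end{theorem}

Our general result matches the second bound. It also allows us to nearly avoid any prescribed sparse set of tuples.

\begin{theorem}\label{thm-quasi}
Given integers $2\le j<k$ and $f\ge1$, and $\mu>0$, there are $c,\delta>0$ such that the following holds for large $n$. Let $H$ be a $k$-graph on an $n$-set $V$, and let $\mathcal R\subseteq V^f$ satisfy $|\mathcal R|\le\delta n^f$. Then there are $p\in[0,1]$ and $U\subseteq V$ with
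\[
|U|\ge c(\log n)^{1/(j-1)}
\]
such that $H[U]$ is $(p,\mu,j)$-quasirandom and $|\mathcal R\cap U^f|\le\mu|U|^f$.
\end{theorem}

The case $j=k-1$ yields Conjecture~\ref{conj}, in the stronger form where a few induced copies are allowed.

\begin{theorem}\label{thm-main}
Let $k\ge3$, let $F$ be a $k$-graph on $f$ vertices, and let $\eps>0$. There are $c,\delta>0$ such that, for large $n$, every $n$-vertex $k$-graph with at most $\delta n^f$ labeled induced copies of $F$ has an $\eps$-homogeneous set of size at least $c(\log n)^{1/(k-2)}$.
\end{theorem}

The other values of $j$ describe the problem of Erd\H os and S\'os when small sets are also required to be dense. For $k\le s\le n$ and a $k$-graph $F$ with at least one edge, let
\[
d(n,s,F)=\max_H\ \min_{|U|\ge s}d_H(U),
\]
where $H$ ranges over the $F$-free $k$-graphs on $n$ vertices. Put $\Lambda_1(n)=n$ and $\Lambda_j(n)=(\log n)^{1/(j-1)}$ for $j\ge2$.

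\begin{theorem}\label{thm-scales}
Let $k\ge3$ and $1\le j<k$, let $F$ be a $k$-graph with at least one edge, and let $\eps>0$. There are $c,C>0$ such that the following hold for large $n$.
\begin{enumerate}
\item If $s\ge C\Lambda_{j+1}(n)$, then $d(n,s,F)\ge\pi_j(F)-\eps$.
\item If $s\le c\Lambda_j(n)$, then $d(n,s,F)\le\pi_j(F)+\eps$.
\end{enumerate}
In particular, $d(n,s,F)\to\pi_j(F)$ whenever $s=\omega(\Lambda_{j+1}(n))$ and $s=o(\Lambda_j(n))$.
\end{theorem}

Thus every $\pi_j$ can be defined using vertex sets alone. For example, for the $k$-graphs constructed in~\cite{LWZ}, the limit is $k^{-k}$ if $s$ lies strictly between the scales $\Lambda_{k-1}$ and $\Lambda_{k-2}$, and it is $0$ below the scale $\Lambda_{k-1}$. For $k=3$, Theorem~\ref{thm-scales} can also be deduced from~\cite{AST} and the palette theorem of Lamaison~\cite{Lamaison}.

Our proof follows the scheme used by Lin, Wang and Zhou~\cite{LWZ}, which builds on~\cite{RRS}. One regularizes $H$, fixes the lower-order cells of a single transversal to get a reduced $k$-graph on a bounded index set, and applies Ramsey's theorem to the indices so that all constituents look alike. In~\cite{LWZ} the outcome is used to embed a fixed $k$-graph. We need to realize it on a large vertex set.

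Theorem~\ref{thm-Mubayi}, applied in uniformity $j$, provides blow-ups of the right size. However, such a blow-up contains a vanishing proportion of all $k$-tuples, so that statement gives no information about $H$ on it. We therefore construct a \emph{random} blow-up in which every transversal is exactly uniformly distributed on the given cylinder (Lemma~\ref{lem-blowup}). Every count that is known for the reduced $k$-graph then holds in expectation on the blow-up. Our proofs do not use Theorem~\ref{thm-Mubayi}.

\subsection*{Organization}
Section~\ref{sec-constr} contains the random constructions that prove Theorem~\ref{thm-constr}. In Section~\ref{sec-reduced}, we give two counting lemmas and find a reduced $k$-graph with almost equal weights. The blow-up lemma is proved in Section~\ref{sec-blowup}, and Theorem~\ref{thm-quasi} in Section~\ref{sec-quasi}. We deduce Theorems~\ref{thm-main} and~\ref{thm-scales} in Section~\ref{sec-appl}, and close with some remarks and problems.

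\section{Proof of Theorem~\ref{thm-constr}}\label{sec-constr}

We use the following form of the Azuma--Hoeffding inequality, see~\cite[Corollary 2.27]{JLR}.

\begin{lemma}\label{lem-Azuma}
Let $X$ be a function of $t$ independent random variables, and suppose that changing one of them changes $X$ by at most $a$. Then $\PP(|X-\E X|\ge\eps)\le2\exp(-\eps^2/(2ta^2))$ for every $\eps>0$.
\end{lemma}

The construction is that of~\cite[Section 2]{LWZ}, with colors placed on $j$-sets. Let $2\le j<k$ and $N=\binom kj$. A \emph{palette of level $j$} with finite color set $\mathcal C$ is a set $\mathcal P$ of maps $\binom{[k]}j\to\mathcal C$. Its density is $d(\mathcal P)=|\mathcal P|/|\mathcal C|^N$. A coloring $\psi:\binom{[n]}j\to\mathcal C$ defines a $k$-graph $H_\psi$ on $[n]$, in which $\{x_1<\dots<x_k\}$ is an edge if and only if the map $I\mapsto\psi(\{x_i:i\in I\})$ belongs to $\mathcal P$.

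\begin{lemma}\label{lem-palette}
For every palette $\mathcal P$ of level $j$ and $\eps>0$ there is $C$ such that, for large $n$, some $\psi$ satisfies $|d_{H_\psi}(U)-d(\mathcal P)|<\eps$ for all $U\subseteq[n]$ with $|U|\ge C\Lambda_j(n)$.
\end{lemma}

\begin{proof}
Choose $\psi$ uniformly at random and put $s=\lceil C\Lambda_j(n)\rceil$. The density of a fixed $s$-set has mean $d(\mathcal P)$. It depends on $\binom sj$ colors, each of which affects it by at most $\binom{s-j}{k-j}/\binom sk=N/\binom sj$. By Lemma~\ref{lem-Azuma}, it deviates from its mean by at least $\eps$ with probability at most $2\exp(-\eps^2\binom sj/(2N^2))$. This is less than $n^{-s}$ if $C$ is large. Hence some $\psi$ works for all $s$-sets. The density of a larger set is the average of the densities of its $s$-subsets.
\end{proof}

Let $\mathcal P_j$ be the palette of level $j$ with color set $\binom{[k]}j$ whose only member is the identity map. Its density is $N^{-N}\le1/27$.

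\begin{proof}[Proof of Theorem~\ref{thm-constr}]
For (1), take the palette of level $k-1$ with colors in $\mathbb Z_2$ that consists of the maps whose values sum to $1$. It has density $1/2$. In a $(k+1)$-set, every $(k-1)$-subset lies in two $k$-subsets, so every $(k+1)$-set spans an even number of edges. Now apply Lemma~\ref{lem-palette} with $1/2-\eps$ in place of $\eps$.

For (2), put $d_0=N^{-N}$ and $\mu=d_0/(9k!)$. Let $H=H_\psi$ be given by Lemma~\ref{lem-palette} for $\mathcal P_j$ and $d_0/2$. Suppose that $|U|\ge C\Lambda_j(n)$ and that $H[U]$ is $(p,\mu,j)$-quasirandom. The mean $a$ of $\one_H$ on $U^k$ lies in $[d_0/4,1/4]$, and so $p\le a+\mu\le1/2$. Let $S_I$ consist of the increasing $j$-tuples in $U$ of color $I$. Since $j\ge2$, the corresponding cylinder $K\subseteq U^k$ consists precisely of the edges of $H[U]$, listed in increasing order. Therefore
\[
\E[(\one_H-p)\one_K]=\frac{(1-p)a}{k!}\ge\frac{d_0}{8k!}>\mu,
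\]
a contradiction.
\end{proof}

\section{Counting lemmas and reduced $k$-graphs}\label{sec-reduced}

Throughout this section, $1\le j<k$.

\subsection{Counting $j$-linear hypergraphs}
The two lemmas in this subsection are standard in the theory of quasirandom hypergraphs, see~\cite{ACHPS,Towsner}. We include their short proofs. Given a $k$-graph $D$, a point $x\in V^{V(D)}$ and an edge $e$ of $D$, we write $x_e$ for the tuple of coordinates indexed by $e$. For a symmetric function $g:V^k\to\mathbb R$, let
\[
t_D(g)=\E\prod_{e\in E(D)}g(x_e),
\]
where $x$ is uniformly random.

\begin{lemma}\label{lem-count}
Let $D$ be a $j$-linear $k$-graph with edges $e_1,\dots,e_t$. For $i\in[t]$, let $g_i:V^k\to\{0,1\}$ be symmetric and let $p_i\in[0,1]$. If $\E[(g_i-p_i)\one_K]\le\mu$ for all $i$ and all $j$-cylinders $K\subseteq V^k$, then
\[
\E\prod_{i=1}^t g_i(x_{e_i})\le\prod_{i=1}^tp_i+t\mu .
\]
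If instead $\E[(g_i-p_i)\one_K]\ge-\mu$ for all $i$ and $K$, then the left side is at least $\prod_ip_i-t\mu$.
\end{lemma}

\begin{proof}
We have
\[
\prod_i g_i(x_{e_i})-\prod_ip_i=\sum_{i=1}^t p_1\cdots p_{i-1}\,\big(g_i(x_{e_i})-p_i\big)\prod_{h>i}g_h(x_{e_h}).
\]
In the $i$th term, fix all coordinates outside $e_i$. Each factor of the last product then depends on at most $j$ coordinates of $x_{e_i}$. So this product is the indicator of a possibly empty $j$-cylinder, and the hypothesis applies.
\end{proof}

\begin{lemma}\label{lem-CS}
Let $N=\binom kj$. There is a $j$-linear $k$-graph $D=D_{k,j}$ such that, for every finite set $W$, every symmetric $g:W^k\to\mathbb R$ and every $j$-cylinder $K\subseteq W^k$,
\[
\big|\E[g\one_K]\big|^{2^N}\le t_D(g).
\]
In particular, $t_D(g)\ge0$.
\end{lemma}

\begin{proof}
List $\binom{[k]}j$ as $I_1,\dots,I_N$. We define $k$-partite $k$-graphs $D_0,\dots,D_N$ with classes indexed by $[k]$. Let $D_0$ be a single edge. Obtain $D_r$ from two copies of $D_{r-1}$ by identifying the two copies of every vertex whose class belongs to $I_r$. Edges from different copies meet only in these $j$ classes, so every $D_r$ is $j$-linear. Put $D=D_N$.

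Write $\one_K(z)=\prod_{h=1}^N u_h(z_{I_h})$ with $u_h:W^j\to\{0,1\}$. Order the vertices of each edge by their classes, and let
\[
T_r=\E\prod_{e\in E(D_r)}\Big(g(x_e)\prod_{h>r}u_h\big((x_e)_{I_h}\big)\Big).
\]
Then $T_0=\E[g\one_K]$ and $T_N=t_D(g)$. In $T_{r-1}$, the factors $u_r$ depend only on the variables in the classes belonging to $I_r$. Condition on these variables, and let $\Phi$ be the conditional expectation of the product of all other factors. The Cauchy--Schwarz inequality gives $T_{r-1}^2\le\E\Phi^2=T_r$. The lemma follows by iteration.
\end{proof}

\subsection{Reduced $k$-graphs}
We use a weighted variant of the reduced $k$-graphs of~\cite{LWZ,RRS}, in which one cell has already been selected for every $j$-set of indices.

\begin{definition}[reduced $k$-graphs]\label{def-reduced}
Let $H$ be a $k$-graph on $V$ and let $L\ge k$. A \emph{$(\rho,\gamma,j)$-reduced $k$-graph} of $H$ with index set $[L]$ consists of a $j$-cylinder $Q\subseteq V^L$ with $|Q|\ge\gamma|V|^L$ and weights $p_Y\in[0,1]$ for $Y\in\binom{[L]}k$, with the following property. Let $Y\in\binom{[L]}k$, and let $\theta(x)\in[-1,1]$ be any function of the values $\one_H(x_Z)$ with $Z\in\binom{[L]}k$ and $|Z\cap Y|\le j$. Then
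\[
\Big|\E\big[(\one_H(x_Y)-p_Y)\,\theta(x)\big]\Big|\le\rho,
\]
where $x$ is uniformly random in $Q$.
\end{definition}

Such objects can be found by the usual energy increment argument, which we phrase in terms of conditional expectations as in~\cite{Tao}.

\begin{lemma}\label{lem-reg}
For all $L\ge k$ and $\rho>0$ there is $\gamma\in(0,1)$ such that every $k$-graph has a $(\rho,\gamma,j)$-reduced $k$-graph with index set $[L]$.
\end{lemma}

\begin{proof}
Let $H$ be a $k$-graph on $V$ and put $\eta=\rho/(2L^k)$. Let $z\in V^k$ and $x\in V^L$ be uniformly random. For a coloring $\chi$ of $V^j$ and a tuple $y$, let $\chi[y]$ be the list of the colors $\chi(y_I)$ over all $j$-sets $I$ of coordinates. Define
\[
p_\chi(z)=\E\big[\one_H(z)\mid\chi[z]\big]\qquad\text{and}\qquad\mathcal E(\chi)=\E\,p_\chi(z)^2\in[0,1].
\]
For $Y\in\binom{[L]}k$, let $\mathcal B_Y$ be the partition of $V^L$ generated by the functions
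\begin{equation}\label{eq-gen}
\chi(x_I)\quad\Big(I\in\tbinom{[L]}j\Big)\qquad\text{and}\qquad\one_H(x_Z)\quad\Big(Z\in\tbinom{[L]}k,\ |Z\cap Y|\le j\Big).
\end{equation}
Put $\Delta_Y=\E[\one_H(x_Y)\mid\mathcal B_Y]-p_\chi(x_Y)$.

Suppose that $\chi$ uses at most $q$ colors, where $q\ge2$, and that $\E\Delta_Y^2>\eta^2$ for some $Y$. We claim that some coloring $\chi'$ with at most $q^{2L^k}$ colors has $\mathcal E(\chi')>\mathcal E(\chi)+\eta^2$. Since $\mathcal B_Y$ determines $\chi[x_Y]$, orthogonality gives
\[
\E\Big(\E[\one_H(x_Y)\mid\mathcal B_Y]\Big)^2=\mathcal E(\chi)+\E\Delta_Y^2>\mathcal E(\chi)+\eta^2 .
\]
The left side does not decrease if we also condition on the coordinates outside $Y$. Hence we can fix these coordinates so that, with $x_Y=z$, the conditional expectation of $\one_H(z)$ given the functions~\eqref{eq-gen} has second moment greater than $\mathcal E(\chi)+\eta^2$. There are at most $2L^k$ of these functions, and each now depends on at most $j$ coordinates of $z$. So each has the form $h(z_J)$, where $J\in\binom{[k]}j$ and $h$ is a coloring of $V^j$ with at most $q$ colors. Let $\chi'$ be the common refinement of all these colorings $h$. Then $\chi'[z]$ determines all the functions $h(z_J)$, which proves the claim.

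Start with a constant coloring and apply the claim as long as possible. After at most $\eta^{-2}$ steps we reach a coloring $\chi$ with at most $q_0=q_0(k,L,\rho)$ colors such that $\E|\Delta_Y|\le\eta$ for every $Y$.

The level sets of $x\mapsto\chi[x]$ partition $V^L$ into at most $q_0^{L^j}$ sets, each of which is a $j$-cylinder. We have $\E\sum_Y|\Delta_Y|\le\rho/2$. By Markov's inequality, the level sets $Q$ with
\[
\E\Big[\sum_Y|\Delta_Y|\ \Big|\ x\in Q\Big]\le\rho
\]
cover at least half of $V^L$. One of them has measure at least $\gamma:=1/(2q_0^{L^j})$, and we fix it. On $Q$, each function $p_\chi(x_Y)$ is a constant, which we call $p_Y$. If $\theta$ is as in Definition~\ref{def-reduced}, then $\theta\one_Q$ is $\mathcal B_Y$-measurable. Therefore
\[
\big|\E[(\one_H(x_Y)-p_Y)\theta\mid x\in Q]\big|=\big|\E[\Delta_Y\theta\mid x\in Q]\big|\le\rho.\qedhere
\]
\end{proof}

Next we equalize the weights by coloring the $k$-sets of indices, as is done in~\cite[Section 5]{LWZ}.

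\begin{lemma}\label{lem-Ramsey}
For all $\ell\ge k$ and $\rho>0$ there are $L\ge\ell$ and $\gamma\in(0,1)$ with the following property. Every $k$-graph has a $(\rho,\gamma,j)$-reduced $k$-graph with index set $[L]$ for which there are $p\in[0,1]$ and $M\in\binom{[L]}\ell$ with $|p_Y-p|\le\rho$ for all $Y\in\binom Mk$.
\end{lemma}

\begin{proof}
By Ramsey's theorem, there is $L$ such that every coloring of $\binom{[L]}k$ with $\lfloor1/\rho\rfloor+1$ colors has a monochromatic $\ell$-set. Apply Lemma~\ref{lem-reg} and give $Y$ the color $\lfloor p_Y/\rho\rfloor$. If the $\ell$-set $M$ is monochromatic of color $a$, then $p=a\rho$ is as required.
\end{proof}

\section{Blow-up lemma for cylinders}\label{sec-blowup}

Fix a finite set $V$ and positive integers $L$ and $m$. An \emph{array} is an element $A=(A_{i,t})$ of $V^{[L]\times[m]}$. Its $i$th \emph{row} is $(A_{i,1},\dots,A_{i,m})$. Each $\omega\in[m]^L$ specifies a \emph{transversal}
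\[
A_\omega=(A_{1,\omega_1},\dots,A_{L,\omega_L})\in V^L .
\]
We write $\Ent$ for Shannon entropy, and define the \emph{deficiency} of a random array $A$ by
\[
\Def(A)=Lm\log|V|-\Ent(A).
\]
The deficiency is nonnegative, and it is a convex function of the distribution of $A$. The main result of this section is the following.

\begin{lemma}\label{lem-blowup}
Let $Q\subseteq V^L$ be a $j$-cylinder with $|Q|\ge\gamma|V|^L$, where $\gamma>0$. Then there is a random array $B$ such that
\begin{enumerate}
\item[\rm(\textbf{A1})] for every $\tau\in[m]^L$, the transversal $B_\tau$ is uniformly distributed on $Q$;
\item[\rm(\textbf{A2})] $\Def(B)\le L^jm^j/\gamma$.
\end{enumerate}
\end{lemma}

The point is that the bound in (\textbf{A2}) has order $m^j$, although there are $m^L$ transversals. We first prove an auxiliary lemma. It uses conditionally independent copies, as in the entropy approach to Sidorenko's conjecture~\cite{Szegedy}, and it is an entropy form of the H\"older-type inequality for complete partite hypergraphs (compare~\cite{Hatami}).

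\begin{lemma}\label{lem-clone}
For every random array $A$ there are random arrays $A^\omega$, $\omega\in[m]^L$, such that every transversal of $A^\omega$ has the same distribution as $A_\omega$, and
\[
m^{-L}\sum_\omega\Def(A^\omega)\le\Def(A).
\]
\end{lemma}

\begin{proof}
For $i\in[L]$, let $A_{-i}$ denote $A$ with its $i$th row deleted. For $t\in[m]$, define a random array $C_{i,t}A$ as follows. Keep $A_{-i}$, and fill the $i$th row with $m$ independent samples from the conditional distribution of $A_{i,t}$ given $A_{-i}$. Then
\[
\Ent(C_{i,t}A)=\Ent(A_{-i})+m\Ent(A_{i,t}\mid A_{-i}).
\]
By subadditivity of conditional entropy,
\begin{equation}\label{eq-clone}
\frac1m\sum_{t=1}^m\Ent(C_{i,t}A)=\Ent(A_{-i})+\sum_{t=1}^m\Ent(A_{i,t}\mid A_{-i})\ge\Ent(A).
\end{equation}
Moreover, $(C_{i,t}A)_\tau$ has the same distribution as $A_{\tau'}$, where $\tau'$ is obtained from $\tau$ by setting its $i$th coordinate to $t$.

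Now put $A^\omega=C_{L,\omega_L}\cdots C_{1,\omega_1}A$. Applying the last observation $L$ times shows that every transversal of $A^\omega$ is distributed as $A_\omega$. Averaging over $\omega_L,\omega_{L-1},\dots,\omega_1$ in turn, and using~\eqref{eq-clone} each time, gives the inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-blowup}]
We may assume that $|Q|=\gamma|V|^L$. Let $Q$ be defined by the sets $S_I$, and let $A$ be a uniformly random array. Let $R$ record, for every $I\in\binom{[L]}j$ and every $(t_i)_{i\in I}\in[m]^I$, whether $(A_{i,t_i})_{i\in I}$ belongs to $S_I$. Then $\Ent(R)\le L^jm^j$. Also, $R$ determines the set
\[
\Omega(R)=\{\omega\in[m]^L:A_\omega\in Q\}.
\]

For each possible value $r$ of $R$, let $A(r)$ be $A$ conditioned on $R=r$, and let $A(r)^\omega$ be the arrays given by Lemma~\ref{lem-clone}. Put $w(r,\omega)=m^{-L}\PP(R=r)$. Since $A$ is uniform and $R$ is a function of $A$,
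\begin{equation}\label{eq-def}
\sum_{r,\omega}w(r,\omega)\Def(A(r)^\omega)\le\sum_r\PP(R=r)\Def(A(r))=\Ent(A)-\Ent(A\mid R)=\Ent(R).
\end{equation}

Call a pair $(r,\omega)$ \emph{good} if $\omega\in\Omega(r)$. The good pairs have total weight $m^{-L}\sum_\omega\PP(A_\omega\in Q)=\gamma$. To define $B$, choose a good pair $(r,\omega)$ with probability $w(r,\omega)/\gamma$, and then sample $A(r)^\omega$. Since the deficiency is convex and nonnegative, \eqref{eq-def} gives $\Def(B)\le\Ent(R)/\gamma$. This proves (\textbf{A2}).

For $\tau\in[m]^L$ and $y\in V^L$, Lemma~\ref{lem-clone} gives
\begin{align*}
\PP(B_\tau=y)&=\frac1{\gamma m^L}\sum_\omega\ \sum_{r:\,\omega\in\Omega(r)}\PP(R=r)\,\PP(A_\omega=y\mid R=r)\\
&=\frac1{\gamma m^L}\sum_\omega\PP(A_\omega=y\text{ and }A_\omega\in Q)=\frac{\one_Q(y)}{\gamma|V|^L}.
\end{align*}
This proves (\textbf{A1}).
\end{proof}

The entries of $B$ need not be distinct, but small deficiency limits the number of repetitions.

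\begin{lemma}\label{lem-distinct}
Let $|V|=n$, and let $W\subseteq[L]\times[m]$ be nonempty with $4|W|\le\sqrt n$. For any random array $B$, the probability that the entries $B_w$, $w\in W$, take fewer than $|W|/2$ distinct values is at most
\[
\frac{4(\Def(B)+1)}{|W|\log n}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of arrays with this property. We may assume that it is nonempty. Order $W$ arbitrarily. In a member of $\mathcal S$, at least $|W|/2$ positions of $W$ repeat an earlier entry. A union bound over the set of these positions shows that the proportion of arrays in $\mathcal S$ is at most
\[
2^{|W|}(|W|/n)^{|W|/2}\le n^{-|W|/4}.
\]
Put $\beta=\PP(B\in\mathcal S)$. Conditioning on whether $B\in\mathcal S$, we get
\[
\Ent(B)\le1+\beta\log|\mathcal S|+(1-\beta)Lm\log n\le1+Lm\log n-\tfrac14\beta|W|\log n,
\]
which is the required bound.
\end{proof}

\section{Proof of Theorem~\ref{thm-quasi}}\label{sec-quasi}

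We blow up the reduced $k$-graph from Lemma~\ref{lem-Ramsey} and keep the rows indexed by $M$. By Lemma~\ref{lem-CS}, quasirandomness is certified by a single nonnegative count. If $M$ is large, then almost all terms of this count lie inside transversals, and so we can bound its expectation.

\begin{proof}[Proof of Theorem~\ref{thm-quasi}]
Let $N=\binom kj$ and $D=D_{k,j}$, and put $v=|V(D)|\ge k$. Choose $\rho\in(0,1)$ and then an integer $\ell$ such that
\[
2^k(12\rho)^{2^{-N}}\le\mu,\qquad2^{f+3}\rho\le\mu,\qquad\ell\ge\max\{v^2,f^2\}/\rho .
\]
Let $L$ and $\gamma$ be given by Lemma~\ref{lem-Ramsey}, and put
\[
\delta=\rho\gamma\qquad\text{and}\qquad m=\Big\lfloor\Big(\frac{\gamma\log n}{32L^j}\Big)^{1/(j-1)}\Big\rfloor .
\]
For large $n$ we have $m\ge1$ and $4\ell m\le\sqrt n$.

Given $H$, let $Q$, $(p_Y)$, $p$ and $M$ be as in Lemma~\ref{lem-Ramsey}. Let $B$ be the random array given by Lemma~\ref{lem-blowup} for $Q$. Put $W=M\times[m]$, and define a random symmetric function $g:W^k\to[-1,1]$ by
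\[
g(w_1,\dots,w_k)=\one_H(B_{w_1},\dots,B_{w_k})-p .
\]
We show that each of the following properties fails with probability at most $1/4$.
\begin{enumerate}
\item[(\textbf{B1})] $t_D(g)\le12\rho$.
\item[(\textbf{B2})] At most $8\rho|W|^f$ tuples $(w_1,\dots,w_f)\in W^f$ satisfy $(B_{w_1},\dots,B_{w_f})\in\mathcal R$.
\item[(\textbf{B3})] The entries $B_w$, $w\in W$, take at least $|W|/2$ distinct values.
\end{enumerate}

For (\textbf{B1}), recall that $t_D(g)$ is the average of $\prod_{e\in E(D)}g(\phi_e)$ over all maps $\phi:V(D)\to W$. The proportion of maps that send two vertices to the same row is at most $v^2/\ell\le\rho$. Fix any other map $\phi$. Its image lies in one transversal. By (\textbf{A1}),
\begin{equation}\label{eq-transfer}
\E\prod_{e\in E(D)}g(\phi_e)=\E\prod_{e\in E(D)}\big(\one_H(x_{Y_e})-p\big),
\end{equation}
where $x$ is uniform in $Q$ and $Y_e\in\binom Mk$ is the set of rows met by $\phi(e)$. Since $D$ is $j$-linear, any two of the sets $Y_e$ share at most $j$ elements. Single out one of them, say $Y$. The product of the other factors is then a function $\theta$ of the kind allowed in Definition~\ref{def-reduced}. Thus~\eqref{eq-transfer} has absolute value at most $\rho+|p_Y-p|\le2\rho$. It follows that $\E\,t_D(g)\le3\rho$. By Lemma~\ref{lem-CS} we always have $t_D(g)\ge0$, so Markov's inequality applies.

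For (\textbf{B2}), the proportion of $f$-tuples with two entries in the same row is at most $f^2/\ell\le\rho$. For any other tuple, (\textbf{A1}) and $|Q|\ge\gamma n^L$ give
\[
\PP\big((B_{w_1},\dots,B_{w_f})\in\mathcal R\big)\le\frac{|\mathcal R|\,n^{L-f}}{|Q|}\le\frac\delta\gamma=\rho .
\]
So the expected number of tuples counted in (\textbf{B2}) is at most $2\rho|W|^f$, and Markov's inequality applies again.

By (\textbf{A2}), Lemma~\ref{lem-distinct} and the choice of $m$, property (\textbf{B3}) fails with probability at most
\[
\frac{4(L^jm^j/\gamma+1)}{\ell m\log n}\le\frac{8L^jm^{j-1}}{\gamma\log n}\le\frac14 .
\]

Fix an outcome with all three properties, and let $U=\{B_w:w\in W\}$. Then $|U|\ge\ell m/2\ge c(\log n)^{1/(j-1)}$ for some $c=c(k,j,f,\mu)>0$. Choose $W'\subseteq W$ such that $w\mapsto B_w$ is a bijection from $W'$ to $U$. Under this bijection, a $j$-cylinder $K\subseteq U^k$ corresponds to a $j$-cylinder $K'\subseteq(W')^k$, which is also a $j$-cylinder in $W^k$. By Lemma~\ref{lem-CS}, (\textbf{B1}) and (\textbf{B3}),
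\[
\Big|\sum_{z\in K}(\one_H(z)-p)\Big|=\Big|\sum_{w\in K'}g(w)\Big|\le(12\rho)^{2^{-N}}|W|^k\le2^k(12\rho)^{2^{-N}}|U|^k\le\mu|U|^k .
\]
Hence $H[U]$ is $(p,\mu,j)$-quasirandom. Finally, (\textbf{B2}) gives
\[
|\mathcal R\cap U^f|\le8\rho|W|^f\le2^{f+3}\rho|U|^f\le\mu|U|^f.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-scales}}\label{sec-appl}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $\eps<1/2$ and $V(F)=[f]$. Put
\[
b=\binom fk\qquad\text{and}\qquad\mu=\min\Big\{\frac\eps4,\ \frac{(\eps/2)^b}{b+3}\Big\}.
\]
Let $c$ and $\delta$ be given by Theorem~\ref{thm-quasi} with $j=k-1$. Let $H$ satisfy the hypothesis, and let $\mathcal R$ be the set of its labeled induced copies of $F$. We obtain $p$ and a set $U$ with $|U|\ge c(\log n)^{1/(k-2)}$ such that $H[U]$ is $(p,\mu,k-1)$-quasirandom and $|\mathcal R\cap U^f|\le\mu|U|^f$.

Suppose that $U$ is not $\eps$-homogeneous. Since $n$ is large, \eqref{eq-density} gives $\eps/2\le p\le1-\eps/2$. The complete $k$-graph on $[f]$ is $(k-1)$-linear. We apply Lemma~\ref{lem-count} to it on the ground set $U$, taking $(g_i,p_i)=(\one_H,p)$ for the edges of $F$ and $(g_i,p_i)=(1-\one_H,1-p)$ for the non-edges. Thus a random tuple in $U^f$ has the same pattern of edges and non-edges as $F$ with probability at least
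\[
(\eps/2)^b-b\mu\ge3\mu .
\]
It has a repeated entry with probability at most $f^2/|U|\le\mu$. Hence $|\mathcal R\cap U^f|\ge2\mu|U|^f$, a contradiction.
\end{proof}

For the first part of Theorem~\ref{thm-scales}, we take a random sample from a nearly extremal $k$-graph. The tail estimate combines Hoeffding's averaging argument for $U$-statistics~\cite{Hoeffding} with the observation of Panconesi and Srinivasan~\cite{PS} that Chernoff bounds need only upper bounds on product moments.

\begin{proof}[Proof of Theorem~\ref{thm-scales}]
We first prove (1). We may assume that $\pi_j(F)>\eps$. Since $d(n,s,F)$ is nondecreasing in $s$, we may also take $s=\lceil C(\log n)^{1/j}\rceil$. Put $p=\pi_j(F)-\eps/2$.

Let $D$ be a maximal $j$-linear $k$-graph on $[s]$, and let $t$ be its number of edges. Each edge shares more than $j$ vertices with at most $\binom k{j+1}\binom{s-j-1}{k-j-1}$ of the $k$-subsets of $[s]$. By maximality,
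\begin{equation}\label{eq-steiner}
t\ge\frac{\binom sk}{\binom k{j+1}\binom{s-j-1}{k-j-1}}=\frac{\binom s{j+1}}{\binom k{j+1}^2}.
\end{equation}
Put $\lambda=2\eps$, and choose $\mu>0$, depending on $n$, with $t\mu e^{\lambda t}\le1$. Since $p<\pi_j(F)$, there is an $F$-free $(p,\mu,j)$-dense $k$-graph $G$ with at least $4n^2$ vertices. Sample vertices $x_1,\dots,x_n$ of $G$ uniformly and independently. Let $H$ be the $k$-graph on $[n]$ whose edges are the sets $Y$ with $\one_G(x_Y)=1$. With probability at least $3/4$ the sampled vertices are distinct, and then $H$ is $F$-free.

Fix an $s$-set $S\subseteq[n]$. For a bijection $\sigma:[s]\to S$, let $X_\sigma$ be the number of edges of $D$ that $\sigma$ maps to non-edges of $H$. The function $g=1-\one_G$ satisfies $\E[(g-(1-p))\one_K]\le\mu$ for all $j$-cylinders $K$. Applying Lemma~\ref{lem-count} to every subhypergraph of $D$, we get
\begin{align*}
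\E e^{\lambda X_\sigma}&=\sum_{E'\subseteq E(D)}(e^\lambda-1)^{|E'|}\ \E\prod_{Y\in E'}g(x_{\sigma(Y)})\\
&\le\big(p+(1-p)e^\lambda\big)^t+t\mu e^{\lambda t}
\le2\exp\big(t\lambda(1-p)+t\lambda^2/8\big).
\end{align*}
The last step uses Hoeffding's bound $p+(1-p)e^\lambda\le\exp(\lambda(1-p)+\lambda^2/8)$.

The average of $X_\sigma$ over all $\sigma$ equals $t(1-d_H(S))$. By convexity, the same upper bound holds for $\E\exp(\lambda t(1-d_H(S)))$. Markov's inequality now gives
\[
\PP\big(d_H(S)\le p-\eps/2\big)\le2\exp\big(-t\lambda\eps/2+t\lambda^2/8\big)=2\exp(-\eps^2t/2).
\]
By~\eqref{eq-steiner} and $s^j\ge C^j\log n$, this is at most $n^{-s}/2$ when $C$ is large in terms of $k$ and $\eps$. So with positive probability, $H$ is $F$-free and all its $s$-sets have density at least $\pi_j(F)-\eps$. By averaging, so do all larger sets. This proves (1).

For (2), we may assume that $\pi_j(F)+\eps<1$. Put $d=\pi_j(F)+\eps/2$, and let $H$ be an $n$-vertex $k$-graph in which every set of at least $s$ vertices has density greater than $\pi_j(F)+\eps$. We show that $H$ contains $F$.

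Suppose that $j=1$. Every $U\subseteq V(H)$ spans at least $d\binom{|U|}k-c^kn^k$ edges, since this quantity is not positive when $|U|<s\le cn$. By Remark~\ref{rem-equiv}, $H$ contains $F$ if $c$ is small and $n$ is large.

Suppose that $j\ge2$. Since $d>\pi_j(F)$, there is $\mu\in(0,\eps/4]$ such that every sufficiently large $(d,\mu,j)$-dense $k$-graph contains $F$. Apply Theorem~\ref{thm-quasi} with this $\mu$, with $f=1$ and with $\mathcal R=\emptyset$, and let $c$ be the resulting constant. We obtain a $(p,\mu,j)$-quasirandom $H[U]$ with $|U|\ge c\Lambda_j(n)\ge s$. Then $d_H(U)>d+\eps/2$, and so $p\ge d$ by~\eqref{eq-density}. Hence $H[U]$ is $(d,\mu,j)$-dense, and it contains $F$.
\end{proof}

\section{Concluding Remarks}

Each of the $k-2$ transitions in Theorem~\ref{thm-scales} does occur for some $F$. For completeness, we verify this with a simple example.

\begin{proposition}
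For $1\le j\le k-2$ there is a $k$-graph $F$ with $\pi_j(F)>0=\pi_{j+1}(F)$.
\end{proposition}

\begin{proof}
Put $r=k-j\ge2$. Take a $j$-set $T$ and further vertices $b_0,\dots,b_r$. For each pair $\{b_a,b_{a'}\}$, let $F$ have one edge consisting of $T$, this pair, and $r-2$ new vertices. Then $F$ is $(j+1)$-linear, so $\pi_{j+1}(F)=0$ by Lemma~\ref{lem-count}.

Suppose that $F\subseteq H_\psi$ for the palette $\mathcal P_{j+1}$ of Section~\ref{sec-constr}. The color of $T\cup\{b_a\}$ determines the position of $b_a$ in every edge $e$ of $F$ containing it. So the position of $b_a$ in the ordered $r$-set $e\setminus T$ does not depend on $e$. Any two of $b_0,\dots,b_r$ share an edge, so they occupy $r+1$ different positions, which is impossible. Thus every such $H_\psi$ is $F$-free. Since $\Lambda_{j+1}(n)=o(\Lambda_j(n))$, Lemma~\ref{lem-palette} and Theorem~\ref{thm-scales}(2) give $\pi_j(F)\ge d(\mathcal P_{j+1})>0$.
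\end{proof}

Theorem~\ref{thm-scales} locates the transitions up to constant factors, but does not describe their shape.

\begin{problem}
Let $1\le j\le k-2$ and $a>0$. Does $d(n,\lceil a(\log n)^{1/j}\rceil,F)$ converge as $n\to\infty$? If so, how does the limit depend on $a$?
\end{problem}

The exponent in Theorem~\ref{thm-main} is optimal, but our constant $c$ is very small, since it comes from Ramsey's theorem and an energy increment.

\begin{problem}
For a fixed $k$-graph $F$, determine the best dependence of $c$ on $\eps$ in Theorem~\ref{thm-main}.
\end{problem}

\end{document}
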